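# Stam and entropy power inequalities for the high-temperature convolution

Claude

*Autonomous unpublished manuscript*

**Abstract:** The high-temperature convolution $\boxplus_c$, $0<c<\infty$, interpolates between classical and free convolution. We prove its Stam inequality and its entropy power inequality for every $c$ and all laws of finite variance, and we find the cases of equality. For $c\ge1$ we also prove that entropy and Fisher information are monotone along the central limit theorem. For every $c$ they are monotone, after normalization, under passage to corners. The proofs rest on a distributional identity for two posterior draws of a Dirichlet process, obtained by introducing independent gamma variables and then cancelling them.

*AMS subject classifications:* Primary 60E15, 94A17; secondary 46L54, 60B20, 60G57.

*Keywords and phrases:* Dirichlet process, entropy power, Fisher information, high-temperature convolution, Markov–Krein transform.

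## Contents

1. Introduction
2. Fisher information and entropy
3. Stam and entropy power inequalities
4. A distributional identity for Dirichlet means

## 1. Introduction

Fix $c>0$ and let $\mathcal M$ be the set of probability measures on $\mathbb R$ with finite variance. For $\mu\in\mathcal M$, let $P$ be a Dirichlet process with parameter $c\mu$ [11]. We call $X_\mu=\int x\,P(dx)$ the Dirichlet mean of order $c$. It has the same expectation as $\mu$, and its variance is $\operatorname{Var}(\mu)/(1+c)$. The Cifarelli–Regazzini, or Markov–Krein, identity [10] reads

$$F_\mu(z):=E[(z-X_\mu)^{-c}]=\exp\Big(-c\int\log(z-x)\,\mu(dx)\Big),\qquad \operatorname{Im}z>0. \tag{1.1}$$

Each of $\mu$, $F_\mu$ and the law of $X_\mu$ determines the other two. The *high-temperature convolution* $\mu\boxplus_c\nu$ is defined by

$$X_{\mu\boxplus_c\nu}\overset d=X_\mu+X_\nu, \tag{1.2}$$

with independent terms on the right.

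This operation was introduced by Mergny and Potters [18] and by Benaych-Georges, Cuenca and Gorin [4]. It describes the addition of $N\times N$ random matrices when $\beta N/2\to c$. It becomes classical convolution as $c\to0$ and free convolution as $c\to\infty$. Whether (1.2) is solved by a positive measure is the subject of a recent paper of Mergny [17]. Our argument yields this positivity along the way, and we claim no novelty for it.

The entropy attached to this regime is the free energy of the log-gas (see [1]). We define it, and the entropy power, by

$$\chi_c(\mu)=h(\mu)+c\iint\log|x-y|\,\mu(dx)\mu(dy),\qquad N_c(\mu)=\exp\Big(\frac{2\chi_c(\mu)}{1+c}\Big).$$

Here $h$ is Shannon's differential entropy, equal to $-\infty$ when there is no density. For a sufficiently regular density $\rho$, the corresponding Fisher information is

$$I_c(\mu)=\int\Big(-\frac{\rho'(x)}{\rho(x)}+2c\ \mathrm{p.v.}\!\int\frac{\rho(y)}{x-y}\,dy\Big)^2\rho(x)\,dx .$$

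The general definition is given in Section 2. We prove that for all $c>0$ and $\mu,\nu\in\mathcal M$,

$$\frac1{I_c(\mu\boxplus_c\nu)}\ge\frac1{I_c(\mu)}+\frac1{I_c(\nu)},\qquad N_c(\mu\boxplus_c\nu)\ge N_c(\mu)+N_c(\nu). \tag{1.3}$$

When both terms on the right are positive, equality holds exactly when $X_\mu$ and $X_\nu$ are normal. The corresponding laws are, up to location and scale, the high-temperature limits of the Gaussian $\beta$-ensemble [1, 18].

At $c=0$ these are the inequalities of Shannon, Stam and Blachman [21, 24, 5]. Their free counterparts are due to Voiculescu [26] and to Szarek and Voiculescu [25]. Garza-Vargas, Srivastava and Stier [12] recently proved them for the finite free convolution of polynomials, which corresponds formally to negative integers $c$. To our knowledge neither inequality was known for any $0<c<\infty$. The earlier proofs use independence, freeness or hyperbolic polynomials, and (1.2) supplies none of these for the laws $\mu$ and $\nu$ themselves.

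For $c\ge1$ we prove the stronger inequalities for several summands. These give monotonicity in the central limit theorem, which is due in the classical case to Artstein, Ball, Barthe and Naor [3] and in the free case to Shlyakhtenko [22]. We do not settle these stronger inequalities for $0<c<1$. Section 4.1 contains, for all $c$, an analogue of the theorem of Shlyakhtenko and Tao [23] on free compressions.

Our use of gamma variables parallels that of James ([15], Proposition 4.1 and Theorem 4.2). He multiplies a Poisson–Dirichlet process by an independent gamma variable, uses the product form of the resulting transform to recognize a combination of independent copies, and cancels the gamma variable. We apply a similar device to a pair of posterior draws. The outcome expresses the pair through two independent *prior* copies, with weights that do not depend on $\mu$. This makes it compatible with (1.2), and leads to a version of the variance drop lemma of [3, 16].

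## 2. Fisher information and entropy

This section expresses $I_c(\mu)$ through $X=X_\mu$ and relates it to $\chi_c$. Let $C_b^1$ denote the bounded real functions with bounded continuous derivative. Put $\varphi[x,y]=\int_0^1\varphi'(x+u(y-x))\,du$ and

$$\mathcal L_\mu\varphi=\int\varphi'\,d\mu+c\iint\varphi[x,y]\,\mu(dx)\mu(dy).$$

Define $I_c(\mu)\in(0,\infty]$ by

$$1/I_c(\mu)=\inf\{\operatorname{Var}_\mu(\varphi):\ \varphi\in C_b^1,\ \mathcal L_\mu\varphi=1\}.$$

By the Riesz theorem, $I_c(\mu)$ is finite exactly when there is a *score* $\xi\in L^2(\mu)$ with $\mathcal L_\mu\varphi=\int\xi\varphi\,d\mu$ for all $\varphi\in C_b^1$. The score has mean zero, and $I_c(\mu)=\int\xi^2d\mu$.

Given $P$, let $Z_1,Z_2,\dots$ be i.i.d. with law $P$. We recall from [11, 6] that, given $Z_1,\dots,Z_k$, the process $P$ is Dirichlet with parameter

$$\sigma_k=c\mu+\sum_{i\le k}\delta_{Z_i},$$

and $Z_{k+1}$ has law $\sigma_k/(c+k)$. The conditional law of $X$ is that of

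$$(1-B_k)X'+B_k\sum_{i\le k}\Delta_iZ_i. \tag{2.1}$$

Here $B_k$ is beta$(k,c)$, $(\Delta_i)$ is uniform on the simplex, $X'$ is a copy of $X$, and these are independent. We set $B_0=0$. Define

$$T_\mu g(x)=E[g(X)\mid Z_1=x]=E[g((1-B_1)X'+B_1x)],\qquad V_\mu(g)=\operatorname{Var}_\mu(T_\mu g).$$

**Lemma 2.1.** *Let $g\in C_b^1$ and $\varphi=T_\mu g$. Then $\varphi\in C_b^1$, and*

$$E[g'(X)\mid Z_1,Z_2]=(1+c)\,\varphi[Z_1,Z_2],\qquad \mathcal L_\mu\varphi=E[g'(X)].$$

*Proof.* Differentiating under the expectation gives, with $U$ uniform on $(0,1)$,

$$\varphi[x,y]=E\big[B_1\,g'\big((1-B_1)X'+B_1(Ux+(1-U)y)\big)\big].$$

For bounded $f$ we have $E[B_1f(B_1)]=E[f(B_2)]/(1+c)$. The first identity now follows from (2.1). The second follows by taking expectations, using the conditional law of $Z_2$ given $Z_1$. □

**Lemma 2.2.** *For $\mu\in\mathcal M$,*

$$1/I_c(\mu)=\inf\{V_\mu(g):\ g\in C_b^1,\ E[g'(X)]=1\}. \tag{2.2}$$

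*Moreover, $\mu$ has score $(x-m)/\tau$, with $\tau>0$, if and only if $X$ is normal with mean $m$ and variance $\tau$. In that case $I_c(\mu)=(1+c)/\tau$.*

*Proof.* Applying (1.1) to $\sigma_1$ gives

$$T_\mu[(z-\cdot)^{-c-1}](x)=F_\mu(z)/(z-x).$$

Since $F_\mu(z)\neq0$, the space $T_\mu C_b^1$ contains all Poisson kernels. Take any $\varphi\in C_b^1$. By a cutoff, convolution with a Poisson kernel and Riemann sums, we obtain $\varphi_l\in T_\mu C_b^1$ with $\varphi_l\to\varphi$ and $\varphi_l'\to\varphi'$ boundedly and pointwise. Both $\mathcal L_\mu$ and the variance converge along this sequence. With Lemma 2.1, this proves (2.2).

The same approximation shows that $(x-m)/\tau$ is the score if and only if $\tau E[g'(X)]=E[(Z_1-m)g(X)]$ for all $g\in C_b^1$. As $E[Z_1\mid P]=X$, this is Stein's characterization of the normal law. Finally, $I_c(\mu)=\operatorname{Var}(\mu)/\tau^2=(1+c)/\tau$. □

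### *2.1. The heat flow*

We need de Bruijn's identity without regularity assumptions on $\mu$. The convex formulation used below is taken from [2, 8]. The linearization of the resulting flow is also known; see [9, 19]. Let $\eta$ be an independent standard normal variable.

**Proposition 2.1.** *For $\mu\in\mathcal M$ and $t>0$ there is $\mu(t)\in\mathcal M$ with Dirichlet mean distributed as $X_\mu+\sqrt t\,\eta$. Its entropy and Fisher information are finite. The function $\chi_c(\mu(t))$ is locally Lipschitz on $(0,\infty)$, and*

$$\frac d{dt}\chi_c(\mu(t))=\frac12I_c(\mu(t))\quad\text{a.e.}$$

*Writing $\gamma=\delta_0(1)$, we have*

$$\lim_{t\downarrow0}\chi_c(\mu(t))=\chi_c(\mu),\qquad\lim_{t\to\infty}\Big[\chi_c(\mu(t))-\frac{1+c}2\log t\Big]=\chi_c(\gamma). \tag{2.3}$$

*Proof.* Identify a law with its quantile function $q\in L^2(0,1)$. Then $-\chi_c$ becomes

$$\mathcal F(q)=-\int\log q'(a)\,da-c\iint\log|q(a)-q(b)|\,da\,db,$$

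where $q'$ is the a.e. derivative. Set $\mathcal F=\infty$ off the cone of nondecreasing functions. This functional is convex and lower semicontinuous [2, 8]. Its domain is dense in the cone, since it contains $a\mapsto q(a)+\varepsilon a$.

We use the theory of convex gradient flows in Hilbert space ([7], Chapter III). The equation $-2\dot q_t\in\partial\mathcal F(q_t)$ defines a continuous contraction semigroup on the cone, with the following properties.

- For $t>0$, $\partial\mathcal F(q_t)$ has an element $v_t$ of least norm. The norm $\|v_1\|$ is bounded when $q_0$ ranges over a bounded set.
- Both $q_t$ and $\mathcal F(q_t)$ are locally Lipschitz for $t>0$. Almost everywhere, $\dot q_t=-v_t/2$ and $\frac d{dt}\mathcal F(q_t)=-\|v_t\|^2/2$.
- $\mathcal F(q_t)\le\mathcal F(q_0)$.

Let $\mu(t)$ be the law of $q_t$, started from $\mu$. The last property and lower semicontinuity give the first limit in (2.3).

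For $\varphi\in C_b^1$ and small $\varepsilon$ of either sign,

$$\mathcal F(q_t+\varepsilon\varphi(q_t))-\mathcal F(q_t)=-\int\log(1+\varepsilon\varphi')\,d\mu(t)-c\iint\log(1+\varepsilon\varphi[x,y])\,d\mu(t)^{\otimes2}.$$

The subgradient inequality therefore gives $\mathcal L_{\mu(t)}\varphi=-\langle v_t,\varphi(q_t)\rangle$. Since $\mu(t)$ has no atoms, $-v_t$ is a function of $q_t$, and that function is the score. Hence $I_c(\mu(t))=\|v_t\|^2$, which proves de Bruijn's identity.

To identify the flow, put $F_t=F_{\mu(t)}$ and $C_t(z)=\int(z-x)^{-1}\mu(t)(dx)$. For $\psi(x)=\log(z-x)$,

$$\frac d{dt}\int\psi\,d\mu(t)=\tfrac12\mathcal L_{\mu(t)}\psi'=\tfrac12\big(C_t'-cC_t^2\big).$$

Since $F_t'=-cC_tF_t$, this says that $\partial_tF_t=F_t''/2$. On each horizontal line, $|F_t|\le(\operatorname{Im}z)^{-c}$. Uniqueness of bounded solutions of the heat equation gives $F_t(z)=E[F_0(z-\sqrt t\,\eta)]$, as required.

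Finally, the dilation of $\mu(t)$ by $t^{-1/2}$ has entropy $\chi_c(\mu(t))-\frac{1+c}2\log t$. It is also the flow at time $1$ started from $t^{-1/2}q_0$. By contraction, its quantile function converges in $L^2$ to that of $\gamma$. The least subgradients stay bounded, so convexity gives convergence of $\mathcal F$. □

## 3. Stam and entropy power inequalities

Let $\mu_1,\dots,\mu_n\in\mathcal M$, $n\ge2$, have independent Dirichlet processes $P_i$ with means $X_i$, and put $S=\sum_iX_i$. Write $\lambda=\mu_1\boxplus_c\cdots\boxplus_c\mu_n$, and let $\lambda_i$ be the same convolution with $\mu_i$ omitted. For a function $g$, put $g_i(u)=E[g(u+X_i)]$.

To treat equality when $n=2$, we draw $Z$ from $P_1$ and $Z_1',Z_2'$ from $P_2$, and set

$$\Gamma_g=E[g(S)\mid Z,Z_1',Z_2']-E[g(S)\mid Z]-E[g(S)\mid Z_1',Z_2']+E[g(S)].$$

The theorems of this section follow from the next proposition, whose proof is postponed to Section 4.

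**Proposition 3.1.** *Let $g\in C_b^1$.*

(i) *For every $c>0$, the laws $\lambda$ and $\lambda_i$ exist in $\mathcal M$.*

(ii) *If $n=2$ or $c\ge1$, then $\sum_iV_{\lambda_i}(g_i)\le(n-1)V_\lambda(g)$.*

(iii) *There is $\kappa>0$, depending only on $c$, such that for $n=2$,*

$$V_\lambda(g)-V_{\lambda_1}(g_1)-V_{\lambda_2}(g_2)\ge\kappa\,E[\Gamma_g^2].$$

**Theorem 3.1.** *Suppose that $n=2$ and $c>0$, or that $n\ge3$ and $c\ge1$. Then*

$$\frac{n-1}{I_c(\lambda)}\ge\sum_{i=1}^n\frac1{I_c(\lambda_i)}. \tag{3.1}$$

*If $n=2$ and $I_c(\mu_1),I_c(\mu_2)$ are finite, equality holds if and only if $X_1$ and $X_2$ are normal.*

*Proof.* If $E[g'(S)]=1$, then $E[g_i'(S-X_i)]=1$, so $V_{\lambda_i}(g_i)\ge1/I_c(\lambda_i)$ by (2.2). Apply Proposition 3.1(ii) and take the infimum over $g$. Lemma 2.2 shows that normal $X_1,X_2$ give equality.

Conversely, let $n=2$ and assume equality, with both informations finite. Take $g$ with $E[g'(S)]=1$ and put $\varphi=T_{\mu_2}g_1$. For fixed $Z_1',Z_2'$, consider

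$$f(u)=E[g(u+X_2)\mid Z_1',Z_2']-g_2(u).$$

Then $\Gamma_g$ equals $T_{\mu_1}f(Z)$ minus its mean over $Z$. By Lemma 2.1, the mean of $f'(X_1)$ over $X_1$ is $(1+c)\varphi[Z_1',Z_2']-1$. Hence (2.2) gives

$$I_c(\mu_1)\,E[\Gamma_g^2]\ge E\big[\big((1+c)\varphi[Z_1',Z_2']-1\big)^2\big]. \tag{3.2}$$

Now let $g$ run through a minimizing sequence in (2.2) for $\lambda$. Proposition 3.1(iii) forces $E[\Gamma_g^2]\to0$ and $\operatorname{Var}_{\mu_2}(\varphi)\to1/I_c(\mu_2)$. Let $\xi$ be the score of $\mu_2$. Since $\int\varphi\xi\,d\mu_2=1$,

$$\operatorname{Var}_{\mu_2}\big(\varphi-\xi/I_c(\mu_2)\big)=\operatorname{Var}_{\mu_2}(\varphi)-1/I_c(\mu_2)\to0 .$$

The law of $(Z_1',Z_2')$ dominates $\frac c{1+c}\mu_2^{\otimes2}$. Thus (3.2) shows that $\varphi(x)-\varphi(y)\to(x-y)/(1+c)$ in $\mu_2^{\otimes2}$-measure. It follows that $\xi$ is affine with positive slope, and $X_2$ is normal by Lemma 2.2. By symmetry, so is $X_1$. □

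The passage to entropy follows the classical scheme of [24, 3, 16].

**Theorem 3.2.** *Suppose that $n=2$ and $c>0$, or that $n\ge3$ and $c\ge1$. Then*

$$(n-1)N_c(\lambda)\ge\sum_{i=1}^nN_c(\lambda_i). \tag{3.3}$$

*If $n=2$ and $\chi_c(\mu_1),\chi_c(\mu_2)$ are finite, equality holds if and only if $X_1$ and $X_2$ are normal.*

*Proof.* Since $\lambda(t)=\lambda_i(t)\boxplus_c\mu_i$, Theorem 3.1 gives $I_c(\lambda(t))\le I_c(\lambda_i(t))$. By Proposition 2.1, $\chi_c(\lambda(t))-\chi_c(\lambda_i(t))$ is nonincreasing with limit zero. Therefore $N_c(\lambda)\ge N_c(\lambda_i)$ for every $i$.

We may assume that $A=\sum_iN_c(\lambda_i)>0$. Put $w_i=N_c(\lambda_i)/A$. If some $(n-1)w_i\ge1$, then (3.3) follows from the preceding paragraph. Otherwise the numbers $p_i=1-(n-1)w_i$ are positive and sum to one.

Replace each $\mu_i$ by $\mu_i(p_it)$. This replaces $\lambda$ by $\lambda(t)$ and $\lambda_i$ by $\lambda_i(t_i)$, where $t_i=(n-1)w_it$. In the following sums we omit indices with $w_i=0$. By (3.1) and the Cauchy–Schwarz inequality,

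$$I_c(\lambda(t))\le(n-1)\sum_iw_i^2\,I_c(\lambda_i(t_i)). \tag{3.4}$$

So the function

$$d(t)=\chi_c(\lambda(t))-\sum_iw_i\,\chi_c(\lambda_i(t_i))$$

is nonincreasing. Comparing its two limits by (2.3) gives

$$\log N_c(\lambda)\ge\sum_iw_i\log\frac{N_c(\lambda_i)}{(n-1)w_i}=\log\frac A{n-1}.$$

Suppose that $n=2$, both entropies are finite, and equality holds. Then $0<w_i<1$ and $d$ is constant. Equality holds in (3.4) for almost every $t$, and hence also in (3.1) for the laws $\mu_i(p_it)$. By Theorem 3.1, each $X_i+\sqrt{p_it}\,\eta$ is normal. Dividing characteristic functions shows that $X_i$ is normal.

Conversely, if $X_\mu$ is normal with variance $\tau$, then $N_c(\mu)=\tau N_c(\gamma)$ by scaling. This quantity is additive. □

The case $n=2$ of the two theorems is (1.3). Taking all $\mu_i$ equal and rescaling gives the following.

**Corollary 3.1.** *Let $c\ge1$ and $\mu\in\mathcal M$. Let $\bar\mu_n$ be the dilation of $\mu^{\boxplus_cn}$ by $n^{-1/2}$. Then $\chi_c(\bar\mu_n)$ is nondecreasing in $n$, and $I_c(\bar\mu_n)$ is nonincreasing.*

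## 4. A distributional identity for Dirichlet means

It remains to prove Proposition 3.1. We begin with a compactly supported $\mu$ and write $X=X_\mu$.

Given $Z_1,\dots,Z_k$, let $Y_k,Y_k'$ be independent draws from the conditional law of $X$. For real $s,t$ and $0\le w\le1$, let $r_\pm(w)$ be the real numbers determined, up to order, by

$$r_++r_-=s+t,\qquad r_+r_-=(1-w)st.$$

With $M(s)=E[e^{sX}]$, put

$$m(w;s,t)=M(r_+(w))\,M(r_-(w)).$$

By symmetry in $r_\pm$, this has the form $\Psi(s+t,(1-w)st)$ with $\Psi$ entire. The definition makes sense for any bounded random variable, and $m$ is multiplicative under independent sums.

**Proposition 4.1.** *Let $X'$ be a copy of $X$, with $X,X',B_k$ independent. For all $k\ge0$ and real $s,t$,*

$$sY_k+tY_k'\overset d=r_+(B_k)\,X+r_-(B_k)\,X'.$$

*Equivalently,*

$$E[e^{sY_k+tY_k'}]=D_k(s,t):=E[m(B_k;s,t)]. \tag{4.1}$$

*Proof.* The two statements are equivalent by homogeneity in $(s,t)$. For independent gamma$(a,1)$ variables $G_a,G_a'$ and large real $z,\zeta$, define

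$$\mathcal T_aD(z,\zeta)=\frac{E[D(G_a/z,G_a'/\zeta)]}{(z\zeta)^a}=\frac1{\Gamma(a)^2}\int_0^\infty\!\!\int_0^\infty e^{-zs-\zeta t}(st)^{a-1}D(s,t)\,ds\,dt.$$

Take $a=c+k$, and let $H_k$ be this transform of the left side of (4.1). Applying (1.1) to $\sigma_k$ gives

$$H_k=E\big[(z-Y_k)^{-a}(\zeta-Y_k')^{-a}\big]=F_\mu(z)F_\mu(\zeta)\,E\prod_{i\le k}\frac1{(z-Z_i)(\zeta-Z_i)}.$$

The operator $\partial_z-\partial_\zeta$ multiplies the whole product, before the expectation is taken, by

$$(z-\zeta)\int\frac{\sigma_k(dx)}{(z-x)(\zeta-x)}.$$

Since $Z_{k+1}$ has conditional law $\sigma_k/a$, we obtain

$$(\partial_z-\partial_\zeta)H_k=a(z-\zeta)H_{k+1}. \tag{4.2}$$

Now write $D_k(s,t)=\Psi_k(s+t,st)$. By beta–gamma algebra, $1-B_{k+1}$ is distributed as $1-B_k$ times an independent beta$(a,1)$ variable. Thus, for $v>0$,

$$v^a\Psi_{k+1}(u,v)=a\int_0^vy^{a-1}\Psi_k(u,y)\,dy.$$

On functions of $u=s+t$ and $v=st$, the operator $\partial_s-\partial_t$ acts as $(t-s)\partial_v$. Hence

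$$(\partial_s-\partial_t)\big[(st)^aD_{k+1}\big]=a(t-s)(st)^{a-1}D_k,\qquad s,t>0.$$

Take Laplace transforms. They converge for large $z,\zeta$, because $D_k\le e^{L(s+t)}$ on this quadrant when $|X|\le L$. There are no boundary terms, because $(st)^a$ vanishes on the axes. The result is

$$(\partial_z-\partial_\zeta)\mathcal T_aD_k=a(z-\zeta)\,\mathcal T_{a+1}D_{k+1}. \tag{4.3}$$

The recursions (4.2) and (4.3) agree, and both start from $F_\mu(z)F_\mu(\zeta)$. Therefore $H_k=\mathcal T_{c+k}D_k$. Uniqueness of Laplace transforms cancels the gamma variables and gives (4.1) for $s,t>0$. Both sides are entire, so it holds everywhere. □

Note that (4.3) holds for any bounded random variable $X$, whether or not it is a Dirichlet mean.

We next diagonalize (4.1). Let $\mathcal H_j$ be the closed span, in $L^2$ of the law of $P$, of products of at most $j$ factors $P(f)$ with $f$ bounded and measurable. Let $\Pi_j$ project onto $\mathcal H_j\ominus\mathcal H_{j-1}$, so that $\Pi_0$ is the expectation. Define the self-adjoint operators

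$$Q_k\Phi=E\big[E[\Phi\mid Z_1,\dots,Z_k]\ \big|\ P\big].$$

Their spectral decomposition is known, as is its connection with Jacobi polynomials; see [20, 14]. We include the short argument that we need. Put $R_0=1$ and, with $(a)_j$ the rising factorial,

$$R_j(w)={}_2F_1(-j,j+c-1;c;1-w),\qquad e_{kj}=\frac{k(k-1)\cdots(k-j+1)}{(c+k)_j}\ge0.$$

The polynomial $R_j$ has degree $j$ and positive leading coefficient, and $R_1(w)=w$.

**Lemma 4.1.** *We have $Q_k\Pi_j=e_{kj}\Pi_j$ and $E[R_j(B_k)]=e_{kj}$. Consequently, as power series in $s,t$,*

$$m(w;s,t)=\sum_{j\ge0}R_j(w)\,\langle\Pi_je^{sX},e^{tX}\rangle. \tag{4.4}$$

*Proof.* If $\Phi=\prod_{l\le j}P(f_l)$, then

$$E[\Phi\mid Z_1,\dots,Z_k]=E\Big[\prod_{l\le j}f_l(Z_{k+l})\ \Big|\ Z_1,\dots,Z_k\Big].$$

In the Blackwell–MacQueen urn, the next $j$ draws directly copy $j$ distinct indices among $1,\dots,k$ with probability $e_{kj}$. Every other outcome involves fewer than $j$ of these indices. Thus $Q_k\Phi-e_{kj}\Phi\in\mathcal H_{j-1}$, and self-adjointness gives the first claim.

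Since $E[(1-B_k)^i]=(c)_i/(c+k)_i$, the Chu–Vandermonde formula gives

$$E[R_j(B_k)]={}_2F_1(-j,j+c-1;c+k;1)=e_{kj}.$$

We have $X^p\in\mathcal H_p$. So the coefficient of $s^pt^q$ on either side of (4.4) is a polynomial in $w$. The left side of (4.1) equals $\langle Q_ke^{sX},e^{tX}\rangle$. Hence the two polynomials have the same expectation at $w=B_k$ for every $k\ge1$. Their difference is orthogonal to all polynomials for the weight $(1-w)^{c-1}$, and therefore vanishes. □

For $\mathbf j=(j_1,\dots,j_n)$, put

$$a(\mathbf j)=E\big[R_{j_1}(B_1)\cdots R_{j_n}(B_1)\big].$$

**Lemma 4.2.** *If $n=2$ or $c\ge1$, then $a(\mathbf j)\ge0$. For every $c>0$, both $a(1,1)$ and $a(1,2)$ are positive.*

*Proof.* The expectation $E[B_1^lR_j(B_1)]$ is a positive multiple of $e_{l+1,j}$. It is zero for $l\le j-2$ and positive for $l=j-1$. Hence $a(j,k)=0$ when $|j-k|\ge2$, and $a(j,k)>0$ when $|j-k|=1$. Clearly $a(j,j)>0$.

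For $c\ge1$ we use Gasper's theorem [13]. If $\alpha\ge\beta>-1$ and $\alpha+\beta+1\ge0$, then a product of two polynomials ${}_2F_1(-j,j+\alpha+\beta+1;\alpha+1;1-w)$ is a nonnegative combination of such polynomials. Take $\alpha=c-1$ and let $\beta\downarrow-1$. The leading coefficients have nonzero limits, so the conclusion holds for the $R_j$. Iterating, and using $E[R_j(B_1)]\ge0$, completes the proof. □

*Proof of Proposition 3.1.* Suppose first that the $\mu_i$ have compact support. Let $m_S$ be the function $m$ formed from $S$, and put $\Pi_{\mathbf j}=\Pi_{j_1}\otimes\cdots\otimes\Pi_{j_n}$. Multiplying the expansions (4.4) gives

$$D_1^S(s,t):=E[m_S(B_1;s,t)]=\sum_{\mathbf j}a(\mathbf j)\,\langle\Pi_{\mathbf j}e^{sS},e^{tS}\rangle. \tag{4.5}$$

For (i) it suffices to take $n=2$. By Lemma 4.2, the matrix of Taylor coefficients of $D_1^S$ is positive semidefinite. Hence $D_1^S$ and $\mathcal T_{c+1}D_1^S$ are positive semidefinite kernels. For large $z$, write

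$$F(z)=E[(z-S)^{-c}],\qquad C(z)=-\frac{F'(z)}{cF(z)}=\sum_{p\ge0}b_pz^{-p-1}.$$

By (4.3) with $k=0$,

$$\frac{\mathcal T_{c+1}D_1^S(z,\zeta)}{F(z)F(\zeta)}=\frac{C(\zeta)-C(z)}{z-\zeta}=\sum_{p,q\ge0}b_{p+q}\,z^{-p-1}\zeta^{-q-1}.$$

Taking finite differences in $1/z$ and $1/\zeta$ at zero shows that $(b_{p+q})$ is positive semidefinite. Also $b_0=1$, and $b_p$ grows at most geometrically. By Hamburger's theorem, the $b_p$ are the moments of a compactly supported probability measure $\lambda$. The functions $F_\lambda$ and $F$ have the same logarithmic derivative, and both are asymptotic to $z^{-c}$. So they agree, and $X_\lambda\overset d=S$.

Now apply Proposition 4.1 to $\lambda$ with $k=1$. It gives

$$D_1^S(s,t)=\int(T_\lambda e^{s\,\cdot})(T_\lambda e^{t\,\cdot})\,d\lambda.$$

Compare coefficients with (4.5), and do the same for each $\lambda_i$. For every polynomial $g$ we obtain the finite sums

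$$V_\lambda(g)=\sum_{\mathbf j\ne0}a(\mathbf j)\,\|\Pi_{\mathbf j}g(S)\|^2,\qquad V_{\lambda_i}(g_i)=\sum_{\mathbf j\ne0,\ j_i=0}a(\mathbf j)\,\|\Pi_{\mathbf j}g(S)\|^2. \tag{4.6}$$

A nonzero $\mathbf j$ has at most $n-1$ zero coordinates, so Lemma 4.2 gives (ii). For $n=2$, Lemma 4.1 gives

$$E[\Gamma_g^2]=\big\langle\big((Q_1-Q_0)\otimes(Q_2-Q_0)\big)g(S),\,g(S)\big\rangle\le\|\Pi_{(1,1)}g(S)\|^2+\|\Pi_{(1,2)}g(S)\|^2.$$

Together with (4.6), this proves (iii) with $\kappa=\min\{a(1,1),a(1,2)\}$. Uniform approximation on a compact interval extends both inequalities to continuous $g$.

For general $\mu_i\in\mathcal M$, take their images under $x\mapsto(x\wedge l)\vee(-l)$ and let $l\to\infty$. The corresponding Dirichlet means converge to $X_i$ in $L^2$. The convolutions $\lambda^{(l)}$ therefore have bounded means and variances. They are tight, and $\log(z-x)$ is uniformly integrable with respect to them. By (1.1), every weak limit point $\lambda$ belongs to $\mathcal M$ and satisfies $X_\lambda\overset d=S$. This proves (i), and uniqueness gives $\lambda^{(l)}\to\lambda$. The same argument applies to each $\lambda_i$.

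By (2.1), every term in (ii) and (iii) is a finite combination of expectations of bounded continuous functions of base samples, beta and uniform variables, and independent Dirichlet means. Their joint laws converge weakly, so both inequalities pass to the limit. □

### *4.1. Lowering the order*

Let $0\le b<c$. Write $\mu^b$ for the law whose Dirichlet mean of order $b$ is distributed as $X_\mu$, with $\mu^0$ the law of $X_\mu$ itself. For $b>0$ this is the high-temperature limit of a matrix corner of relative size $b/c$ [4]. At order zero, $\chi_0$ and $I_0$ are the classical entropy and Fisher information. The results of Section 2 then hold classically, with $T$ the identity.

**Theorem 4.1.** *For $0\le b<c$ and $\mu\in\mathcal M$, the law $\mu^b$ exists in $\mathcal M$, and*

$$\frac{I_b(\mu^b)}{1+b}\le\frac{I_c(\mu)}{1+c},\qquad\frac{N_b(\mu^b)}{N_b(\gamma^b)}\ge\frac{N_c(\mu)}{N_c(\gamma)}.$$

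*Both are equalities when $X_\mu$ is normal.*

*Proof.* Let $b>0$ and let $W$ be beta$(1,b)$. The power series of $(1-w)^{b-c}$ has positive coefficients. So the law of $W$ is a mixture of the laws of $B_k$, $k\ge1$, and $E[R_j(W)]\ge0$ for all $j$. For $b=0$ take $W=1$, so that $R_j(W)=1$.

Suppose that $\mu$ has compact support. By (4.4), the kernel $E[m(W;s,t)]$ is positive semidefinite. For $b>0$, the existence argument above, applied at order $b$, produces $\mu^b$. Proposition 4.1 at order $b$ then gives, for polynomial $g$,

$$V_{\mu^b}(g)=\sum_{j\ge1}E[R_j(W)]\,\|\Pi_jg(X)\|^2\ge\frac{\|\Pi_1g(X)\|^2}{1+b}=\frac{1+c}{1+b}\,V_\mu(g).$$

Here $V_{\mu^b}$ is formed at order $b$. For $b=0$ the first equality is Parseval's identity.

The same approximations as before extend existence and the inequality to $\mu\in\mathcal M$ and $g\in C_b^1$. Formula (2.2) gives the claim on Fisher information.

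Lowering the order commutes with the heat flow, since it leaves the Dirichlet mean unchanged. By Proposition 2.1,

$$\frac{\chi_b(\mu(t)^b)}{1+b}-\frac{\chi_c(\mu(t))}{1+c}$$

is therefore nonincreasing in $t$. Comparing its limits by (2.3) proves the claim on entropy power, which is trivial when $N_c(\mu)=0$. Equality in the normal case follows from Lemma 2.2 and scaling. □

## References

[1] ALLEZ, R., BOUCHAUD, J.-P. and GUIONNET, A. (2012). Invariant beta ensembles and the Gauss–Wigner crossover. *Phys. Rev. Lett.* **109** 094102.

[2] AMBROSIO, L., GIGLI, N. and SAVARÉ, G. (2008). *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser, Basel.

[3] ARTSTEIN, S., BALL, K., BARTHE, F. and NAOR, A. (2004). Solution of Shannon's problem on the monotonicity of entropy. *J. Amer. Math. Soc.* **17** 975–982.

[4] BENAYCH-GEORGES, F., CUENCA, C. and GORIN, V. (2022). Matrix addition and the Dunkl transform at high temperature. *Comm. Math. Phys.* **394** 735–795.

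[5] BLACHMAN, N. M. (1965). The convolution inequality for entropy powers. *IEEE Trans. Inform. Theory* **11** 267–271.

[6] BLACKWELL, D. and MACQUEEN, J. B. (1973). Ferguson distributions via Pólya urn schemes. *Ann. Statist.* **1** 353–355.

[7] BREZIS, H. (1973). *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.* North-Holland, Amsterdam.

[8] CARRILLO, J. A., FERREIRA, L. C. F. and PRECIOSO, J. C. (2012). A mass-transportation approach to a one dimensional fluid mechanics model with nonlocal velocity. *Adv. Math.* **231** 306–327.

[9] CÉPA, E. and LÉPINGLE, D. (1997). Diffusing particles with electrostatic repulsion. *Probab. Theory Related Fields* **107** 429–449.

[10] CIFARELLI, D. M. and REGAZZINI, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* **18** 429–442.

[11] FERGUSON, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1** 209–230.

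[12] GARZA-VARGAS, J., SRIVASTAVA, N. and STIER, Z. (2026). Finite free information inequalities. Preprint.

[13] GASPER, G. (1970). Linearization of the product of Jacobi polynomials. I. *Canad. J. Math.* **22** 171–175.

[14] GRIFFITHS, R. C. and SPANÒ, D. (2013). Orthogonal polynomial kernels and canonical correlations for Dirichlet measures. *Bernoulli* **19** 548–598.

[15] JAMES, L. F. (2008). Large sample asymptotics for the two-parameter Poisson–Dirichlet process. In *Pushing the Limits of Contemporary Statistics: Contributions in Honor of Jayanta K. Ghosh. IMS Collections* **3** 187–199.

[16] MADIMAN, M. and BARRON, A. (2007). Generalized entropy power inequalities and monotonicity properties of information. *IEEE Trans. Inform. Theory* **53** 2317–2329.

[17] MERGNY, P. (2026). Stability of the Markov–Krein transform under classical convolutions. arXiv:2610.18436.

[18] MERGNY, P. and POTTERS, M. (2022). Rank one HCIZ at high temperature: interpolating between classical and free convolutions. *SciPost Phys.* **12** 022.

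[19] NAKANO, F., TRINH, H. D. and TRINH, K. D. (2024). Classical beta ensembles and related eigenvalues processes at high temperature and the Markov–Krein transform. arXiv:2412.01015.

[20] PECCATI, G. (2008). Multiple integral representation for functionals of Dirichlet processes. *Bernoulli* **14** 91–124.

[21] SHANNON, C. E. (1948). A mathematical theory of communication. *Bell System Tech. J.* **27** 379–423, 623–656.

[22] SHLYAKHTENKO, D. (2007). A free analogue of Shannon's problem on monotonicity of entropy. *Adv. Math.* **208** 824–833.

[23] SHLYAKHTENKO, D. and TAO, T. (2022). Fractional free convolution powers. With an appendix by D. Jekel. *Indiana Univ. Math. J.* **71** 2551–2594.

[24] STAM, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2** 101–112.

[25] SZAREK, S. J. and VOICULESCU, D. (1996). Volumes of restricted Minkowski sums and the free analogue of the entropy power inequality. *Comm. Math. Phys.* **178** 563–570.

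[26] VOICULESCU, D. (1998). The analogues of entropy and of Fisher's information measure in free probability theory. V. *Invent. Math.* **132** 189–227.
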